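\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\len{\lambda}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Colength and mixed multiplicities]{A sharp lower bound for colength in terms of mixed multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the colength of an $\m$-primary ideal in any Noetherian local ring from below by an explicit polynomial in the ratios of its consecutive mixed multiplicities. In a regular local ring the bound is attained exactly by the powers of curvilinear ideals. It strengthens the refinement of Lech's inequality proved by Huneke, Smirnov and Validashti, and also the sharper inequalities proposed in their paper. The proof combines a quadrature inequality for convex functions with an entropy estimate for coconvex bodies.
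\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d\ge 2$ and $I$ is an $\m$-primary ideal. Lech \cite{Lech} bounded the multiplicity of $I$ by its colength:
\[
\eh(I)\le d!\,\len(R/I)\eh(R).
\]
Huneke, Smirnov and Validashti \cite[Theorem 6.1]{HSV} showed that for $d\ge4$ the left side can be raised to $\eh(\m I)$. We raise it further, to a quantity that takes the shape of $I$ into account.

Let $\eh_i=\eh_i(\m\mid I)$ be the mixed multiplicity of $i$ copies of $\m$ and $d-i$ copies of $I$, and put
\[
r_k=\eh_{d-k}/\eh_{d-k+1}\qquad(1\le k\le d).
\]
For example, if $I=(x_1^{a_1},\dots,x_d^{a_d})$ in a power series ring and $a_1\le\dots\le a_d$, then $r_k=a_k$. Write
\[
P(t)=t(t+1)\cdots(t+d-1)=\sum_{i=0}^{d-1}s_it^{d-i},
\]
and let $E_i$ be the $i$th elementary symmetric polynomial in $d-1$ variables divided by $\binom{d-1}{i}$. Our main result (Theorem~\ref{main}) is the inequality
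\begin{equation}\label{maineq}
\Phi(I):=\eh(I)\sum_{i=0}^{d-1}s_i\,E_i\Big(\frac1{r_1},\dots,\frac1{r_{d-1}}\Big)\ \le\ d!\,\len(R/I)\eh(R).
\end{equation}
When $R$ is regular, equality holds if and only if $I=(x_1,\dots,x_{d-1},x_d^N)^a$ for some regular system of parameters. The first two terms of $\Phi(I)$ are
\[
\eh(I)\Big(1+\frac d2\Big(\frac1{r_1}+\dots+\frac1{r_{d-1}}\Big)\Big),
\]
and this correction to Lech's inequality is asymptotically optimal for all rational proportions $r_1:\dots:r_{d-1}$ (Proposition~\ref{second}).

Two strengthenings of the theorem on $\eh(\m I)$ are proposed in \cite{HSV}, where they are credited to Huneke and to Ananthnarayan and Validashti. Question~1.1 there has $P(\eh(I)^{1/d})$ on the left side. Conjecture~2.4, proved there for $d\le3$, has $\sum s_i\eh_i$. Both quantities are at most $\Phi(I)$, and so is $\eh(\m^kI)$ whenever $(k+1)^d\le d!$ (Corollary~\ref{consequences}). The difference can be large. For $I=(x_1,\dots,x_{d-1},x_d^N)$ in a regular local ring, all three are asymptotic to $N$ as $N\to\infty$, while $\Phi(I)=d!\,N=d!\,\len(R/I)$.

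The closest later work is that of Nguyen and Walters \cite{NW} and of Ma and Smirnov \cite{MS}. The former extends the theorem on $\eh(\m I)$ to modules and to several ideals. The latter builds on a two-dimensional inequality of Mumford \cite{Mum} to prove a sharp Lech-type inequality for power series rings in three variables, and conjectures one in higher dimension. Our method also gives a sharp inequality of Mumford's type in every dimension (Theorem~\ref{parameters}). Lowering the factor $\eh(R)$ for singular rings is a separate problem, studied in \cite{HMQS,MSu,MS,CL}, and we do not address it.

Our model is the theorem of Demailly and Pham \cite{DP} that, at a smooth complex point, the log canonical threshold of $I$ is at least $\sum 1/r_k$. It refines the bound $d/\eh(I)^{1/d}$ of \cite{dFEM} in the way that (\ref{maineq}) refines \cite[Question 1.1]{HSV}. We borrow from \cite{DP} the ideas of degenerating along a general flag and of finishing by majorization.

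Section~\ref{prelim} collects the background. In Section~\ref{reduction} we replace $I$ by a region of $\RR^d$ whose volumes record the mixed multiplicities. Section~\ref{lattice} bounds the number of lattice points in such a region by the volumes of its coordinate sections, and Section~\ref{sections} estimates those volumes. The main theorem follows in Section~\ref{mainresult}. In Section~\ref{diagonal} we compare the bound with diagonal ideals, sharpen it in dimension three, and state a question that we leave open.

\section{Preliminaries}\label{prelim}

We write $[k]=\{1,\dots,k\}$, $\NN=\{0,1,\dots\}$, $\RR_+=[0,\infty)$, and $|y|$ for the sum of the coordinates of $y$. For a set $S$ of indices, $\RR_+^S$ is the face of the orthant on which the other coordinates vanish. We write $\int_S$ for the Lebesgue integral over $\RR_+^S$, so that $\int_\emptyset g=g(0)$.

\subsection{Mixed multiplicities}

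We have $\eh_0=\eh(I)$, $\eh_d=\eh(R)$, and
\begin{equation}\label{expansion}
\eh(\m^kI)=\sum_{i=0}^d\binom di k^i\eh_i .
\end{equation}
The inequalities $\eh_i^2\le \eh_{i-1}\eh_{i+1}$ of Teissier and Rees--Sharp (\cite{RS}, \cite[\S17.7]{SH}) and the inclusion $I\subseteq\m$ give
\begin{equation}\label{ratios}
1\le r_1\le\dots\le r_d,\qquad r_1\cdots r_k=\eh_{d-k}/\eh(R).
\end{equation}

Suppose that the residue field is infinite and that $\m=(z_1,\dots,z_n)$. We use the theorem of Risler and Teissier in the following form \cite[Proposition 17.2.2, Theorem 17.4.6]{SH}. There is a nonzero polynomial $F$ over $R/\m$ such that, if $c\in R^n$ and $F(\bar c)\ne0$, then $x=\sum c_lz_l$ satisfies
\begin{equation}\label{RT}
\dim R/(x)=d-1,\qquad \eh_i\big(\m/(x)\mid IR/(x)\big)=\eh_{i+1}\quad(0\le i<d).
\end{equation}
It will be convenient to take indeterminate coefficients.

\begin{lem}\label{generic}
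Assume that $R/\m$ is infinite. Let $R'=R[u]_{\m R[u]}$, where $u=(u_{jl})$ is a set of indeterminates with $2\le j\le d$ and $1\le l\le n$. Put $x_j=\sum_l u_{jl}z_l$.
\begin{enumerate}
\item For $1\le k\le d$, the ring $R'/(x_{k+1},\dots,x_d)$ has dimension $k$ and multiplicity $\eh(R)$, and the extension of $I$ to it has multiplicity $\eh_{d-k}$.
\item If $R$ is a complete domain, then $A=R'/(x_2,\dots,x_d)$ is excellent and is reduced at its minimal primes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Adjoining indeterminates in this way preserves colengths, so we may adjoin the rows $u_d,u_{d-1},\dots$ one at a time. Let $F$ be the polynomial above for the ring $R[u_d]_{\m R[u_d]}$. As $R/\m$ is infinite, there is $c\in R^n$ with $F(u_d+\bar c)\neq0$. The $R$-automorphism $u_d\mapsto u_d+c$ preserves the extensions of $\m$ and $I$, and it carries $x_d$ to an element satisfying (\ref{RT}). Hence $x_d$ satisfies (\ref{RT}). Pass to the quotient by $x_d$ and repeat.

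(2) The ring $A$ is essentially of finite type over $R$, hence excellent. Each of its minimal primes omits some $z_l$. After inverting $z_l$, the equations $x_j=0$ can be solved for the $u_{jl}$. So $A_{z_l}$ is a localization of a polynomial ring over $R_{z_l}$.
\end{proof}

\subsection{Two basic lemmas}

We assign multiplicity zero to the unit ideal.

\begin{lem}\label{curve}
Let $(A,\mathfrak n)$ be a one-dimensional Noetherian local ring, and let $J,J'$ range over its ideals of finite colength.
\begin{enumerate}
\item $\eh(JJ')=\eh(J)+\eh(J')$ and $\eh(J)\le\eh(\mathfrak n)\len(A/J)$.
\item The difference $\len(A/J)-\eh(J)$ is bounded above. It is also bounded below if $A$ is excellent and is reduced at its minimal primes.
\end{enumerate}
\end{lem}

\begin{proof}
The equality in (1) is the expansion formula for mixed multiplicities in dimension one. The inequality follows from $\mathfrak n^{\len(A/J)}\subseteq J$.

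For (2), factoring out $H^0_{\mathfrak n}(A)$ preserves $\eh(J)$ and changes $\len(A/J)$ by a bounded amount. So we may assume that $A$ is Cohen--Macaulay, and then $\len(A/J)\le\eh(J)$. Under the extra hypothesis, $A$ is now reduced and its normalization $B$ is finite. As $JB$ is invertible,
\[
\eh(J)=\len_A(B/JB)\le\len_A(B/A)+\len(A/J).\qedhere
\]
\end{proof}

The second lemma is a standard case of majorization.

\begin{lem}\label{major}
Let $b_1,\dots,b_{d-1}$ be positive numbers with $b_1\cdots b_k\le r_1\cdots r_k$ for all $k<d$. Then $E_i(1/b_1,\dots,1/b_{d-1})\ge E_i(1/r_1,\dots,1/r_{d-1})$ for every $i$.
\end{lem}

\begin{proof}
The function $G(\xi)=E_i(\exp\xi_1,\dots,\exp\xi_{d-1})$ is convex. Put $\xi_j=-\log b_j$, $\eta_j=-\log r_j$ and $\gamma_j=\partial_jG(\eta)$ for $j<d$, and put $\gamma_d=0$. For $j\le d-2$, the difference $\gamma_j-\gamma_{j+1}$ is a nonnegative multiple of $1/r_j-1/r_{j+1}$. Hence $\gamma_1\ge\dots\ge\gamma_d$ by (\ref{ratios}), and
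\[
G(\xi)-G(\eta)\ge\sum_{j<d}\gamma_j(\xi_j-\eta_j)
=\sum_{k<d}(\gamma_k-\gamma_{k+1})\sum_{j\le k}(\xi_j-\eta_j)\ge0.\qedhere
\]
\end{proof}

\section{Reduction to coconvex bodies}\label{reduction}

A \emph{coconvex body} is a nonempty bounded set $K\subseteq\RR_+^d$ whose complement $\Gamma=\RR_+^d\setminus K$ is closed and convex. This forces $\Gamma+\RR_+^d\subseteq\Gamma$ and $0\in K$. For nonempty $S\subseteq[d]$ we set
\[
v_S=|S|!\,\vol_{|S|}(K\cap\RR_+^S).
\]

Expressing multiplicities as covolumes by means of initial ideals of powers is a familiar technique; see \cite{KK}. We need a version that works in any local ring and retains both the colength and all the mixed multiplicities.

Let $x_2,\dots,x_d$ be part of a system of parameters, and put $A=R/(x_2,\dots,x_d)$. For an ideal $J$ of finite colength and $\alpha=(\alpha_2,\dots,\alpha_d)\in\NN^{d-1}$, define $J_\alpha\subseteq A$ as follows. Take the image of $J:x_d^{\alpha_d}$ in $R/(x_d)$. Take the colon of this image by $x_{d-1}^{\alpha_{d-1}}$ and pass to $R/(x_{d-1},x_d)$. Continue down to $x_2$.

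Since $(J:x^s)(J':x^t)\subseteq JJ':x^{s+t}$, we have
\begin{equation}\label{product}
J_\alpha J'_\beta\subseteq(JJ')_{\alpha+\beta}.
\end{equation}
The ideal $J_\alpha$ contains $JA$ and grows with $J$ and with $\alpha$. If $\m^c\subseteq J$ and $|\alpha|\ge c$, then $J_\alpha=A$. For every $x\in\m$ there is an exact sequence
\[
0\to R/(J:x)\to R/J\to R/(J,x)\to0 .
\]
Using it repeatedly, we obtain
\begin{equation}\label{slices}
\len\big(R/(J,x_{k+1},\dots,x_d)\big)=\sum_{\alpha_{k+1}=\dots=\alpha_d=0}\len(A/J_\alpha)\qquad(1\le k\le d).
\end{equation}
For $T\subseteq\{2,\dots,d\}$ write $(x_T)=(x_j:j\in T)$. The ideal $(J+(x_T))_\alpha$ contains $J_\alpha$, and it equals $A$ if $\alpha_j>0$ for some $j\in T$. So the case $k=d$ of (\ref{slices}) gives
\begin{equation}\label{slicesT}
\len\big(R/(J+(x_T))\big)\le\sum_{\alpha_j=0\text{ for }j\in T}\len(A/J_\alpha).
\end{equation}

\begin{prop}\label{function}
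There is a bounded convex function $h\ge0$ with bounded support, defined for $(y_2,\dots,y_d)\in\RR_+^{d-1}$, with the following properties.
\begin{enumerate}
\item $h(\alpha)\le\eh(A)\len(A/I_\alpha)$ for $\alpha\in\NN^{d-1}$.
\item If $\{2,\dots,d\}=S\sqcup T$, then $(|S|+1)!\int_Sh\ge\eh(IR/(x_T))$.
\item If $A$ is excellent and is reduced at its minimal primes, then equality holds in \textup{(2)} for $T=\{k+1,\dots,d\}$ and $1\le k\le d$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $h_n(\alpha)=\eh((I^n)_\alpha)$. This is nonincreasing in $\alpha$. By (\ref{product}) and Lemma~\ref{curve},
\[
h_{n+n'}(\alpha+\beta)\le h_n(\alpha)+h_{n'}(\beta).
\]
Taking integer parts coordinatewise, we get for $y,y'\in\RR_+^{d-1}$
\begin{equation}\label{subadd}
h_{n+n'}(\lfloor ny+n'y'\rfloor)\le h_n(\lfloor ny\rfloor)+h_{n'}(\lfloor n'y'\rfloor).
\end{equation}
By the case $y=y'$ and Fekete's lemma, we may define
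\[
h(y)=\lim_n\frac{h_n(\lfloor ny\rfloor)}n=\inf_n\frac{h_n(\lfloor ny\rfloor)}n .
\]
Taking $n=1$ and using Lemma~\ref{curve} proves (1).

If $\m^c\subseteq I$, the functions $h_n(\lfloor ny\rfloor)/n$ are bounded by $c\eh(A)$ and vanish for $|y|\ge c+d$. By (\ref{subadd}), $h$ satisfies the convexity inequality for rational weights. Being bounded, it is convex. Dominated convergence gives
\[
\int_Sh=\lim_n n^{-|S|-1}\sum_{\alpha\in\NN^S}h_n(\alpha).
\]
Only $O(n^{|S|})$ of the ideals $(I^n)_\alpha$ in this sum are proper, so a bounded error in each of the corresponding terms does not affect the limit. Now (2) follows from Lemma~\ref{curve}(2) and (\ref{slicesT}), and (3) follows from Lemma~\ref{curve}(2) and (\ref{slices}), in both cases with $J=I^n$.
\end{proof}

\begin{thm}\label{body}
There is a coconvex body $K\subseteq\RR_+^d$ such that
\[
\#(K\cap\ZZ^d)\le\len(R/I),\qquad v_{[d]}=r_1\cdots r_d,\qquad v_{[k]}\le r_1\cdots r_k\quad(k<d).
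\]
\end{thm}

\begin{proof}
After a flat local extension in which $\m$ generates the maximal ideal, we may assume that $R$ is complete with infinite residue field. Take $R'$ and $x_2,\dots,x_d$ from Lemma~\ref{generic}. Put $A=R'/(x_2,\dots,x_d)$ and $I_\alpha=(IR')_\alpha$.

Let $\p$ run over the primes of $R$ with $\dim R/\p=d$. Let $h^\p$ be the function that Proposition~\ref{function} attaches to the images of $I$ and of the $x_j$ in $R'/\p R'$. Define the convex function
\[
f=\frac1{\eh(R)}\sum_\p\len(R_\p)\,h^\p .
\]
Apply Lemma~\ref{generic} to each $R/\p$. Proposition~\ref{function}(3) and the associativity formula \cite[Theorem 17.4.8]{SH} then give
\begin{equation}\label{integrals}
k!\int_{\{2,\dots,k\}}f=\frac{\eh_{d-k}}{\eh(R)}=r_1\cdots r_k\qquad(1\le k\le d).
\end{equation}
The ideal $(IR'/\p R')_\alpha$ of $A/\p A$ contains the image of $I_\alpha$, and the ring $A/\p A$ has multiplicity $\eh(R/\p)$. Hence $h^\p(\alpha)\le\eh(R/\p)\len(A/I_\alpha)$. Summing over $\p$, we get $f(\alpha)\le\len(A/I_\alpha)$.

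Let $\Gamma$ be the closure of $\{y\in\RR_+^d:y_1\ge f(y_2,\dots,y_d)\}$, and let $K=\RR_+^d\setminus\Gamma$. Then $K$ lies in $\{y_1<f\}$ and differs from it by a null set, since the boundary of a convex set is null. So (\ref{integrals}) gives the statements on volumes. As $\len(A/I_\alpha)$ is an integer,
\begin{equation}\label{fibers}
\#\{y_1\in\NN:(y_1,\alpha)\in K\}\le\lceil f(\alpha)\rceil\le\len(A/I_\alpha).
\end{equation}
Sum over $\alpha$ and use (\ref{slices}).
\end{proof}

\section{Lattice points}\label{lattice}

For a convex function $g\ge0$ on $\RR_+$, the trapezoid rule gives $\sum_{n\ge0}g(n)\ge\int g+g(0)/2$. We extend this to an orthant, with one term for each face. The rounding in the proof is Madow's systematic sampling \cite{Madow}, or equivalently linear interpolation on the Freudenthal triangulation.

For $S=\{i_1<\dots<i_{k-1}\}\subseteq[d-1]$, put $i_0=0$, $i_k=d$, and
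\[
c(S)=\prod_{l=1}^k\frac1{i_l-i_{l-1}} .
\]
A \emph{cell} is a connected component of the complement in $\RR_+^{d-1}$ of the hyperplanes $y_i+y_{i+1}+\dots+y_j=a$, where $i\le j$ and $a\in\ZZ$.

\begin{thm}\label{quadrature}
Let $g\colon\RR_+^{d-1}\to\RR_+$ be a convex function with bounded support. Then
\begin{equation}\label{ordered}
\sum_{\alpha\in\NN^{d-1}}g(\alpha)\ge\sum_{S\subseteq[d-1]}c(S)\int_Sg ,
\end{equation}
and
\begin{equation}\label{symmetric}
d!\sum_{\alpha\in\NN^{d-1}}g(\alpha)\ge\sum_{i=0}^{d-1}\frac{s_i}{\binom{d-1}i}\sum_{|S|=d-1-i}(d-i)!\int_Sg .
\end{equation}
If equality holds in \textup{(\ref{symmetric})}, then $g$ is affine on every cell.
\end{thm}

\begin{proof}
For $y\in\RR_+^{d-1}$ and $\theta\in[0,1)$, put $u_j=\theta+y_1+\dots+y_j$ for $0\le j<d$. Define $Z=Z(y,\theta)\in\NN^{d-1}$ by $Z_j=\lfloor u_j\rfloor-\lfloor u_{j-1}\rfloor$. Since $\int_0^1\lfloor\theta+t\rfloor\,d\theta=t$, we have $\int_0^1Z\,d\theta=y$. By convexity,
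\[
g(y)\le\tilde g(y):=\int_0^1g(Z(y,\theta))\,d\theta .
\]
Now $\int_S\tilde g=\sum_\alpha M(S,\alpha)g(\alpha)$, where $M(S,\alpha)$ is the measure of the set of $(\theta,y)\in[0,1)\times\RR_+^S$ with $Z(y,\theta)=\alpha$. So (\ref{ordered}) will follow from the identity
\begin{equation}\label{mass}
\sum_Sc(S)M(S,\alpha)=1\qquad\text{for all }\alpha\in\NN^{d-1}.
\end{equation}

Fix $\alpha$, and let $B=\{j:\alpha_j>0\}$. As $y_j=0$ implies $Z_j=0$, we have $M(S,\alpha)=0$ unless $B\subseteq S$. Suppose that $B\subseteq S$, and make the volume-preserving change of variables
\[
\theta_j=u_j-(\alpha_1+\dots+\alpha_j),\qquad j\in\{0\}\cup S .
\]
The conditions $\theta\in[0,1)$ and $Z=\alpha$ say that every $\theta_j$ lies in $[0,1)$. The remaining conditions are
\[
y_{i_l}=\alpha_{i_l}+\theta_{i_l}-\theta_{i_{l-1}}\ge0 .
\]
Such a condition is automatic if $i_l\in B$, and it reads $\theta_{i_{l-1}}\le\theta_{i_l}$ otherwise.

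The set $B$ cuts $[0,d]$ into intervals of lengths $n_1,\dots,n_m$. Say that $S$ cuts the $p$th interval into $k_p$ pieces. The conditions above arrange the $\theta_j$ into disjoint increasing chains of sizes $k_1,\dots,k_m$. Hence $M(S,\alpha)=\prod_p1/k_p!$. Choosing $S\supseteq B$ amounts to choosing a composition of each $n_p$, and $c(S)$ is the product of the reciprocals of all the parts. With $L(t)=\sum_{n\ge1}t^n/n=-\log(1-t)$, the left side of (\ref{mass}) is therefore
\[
\prod_{p=1}^m[t^{n_p}]\sum_{k\ge0}\frac{L(t)^k}{k!}=\prod_{p=1}^m[t^{n_p}]\frac1{1-t}=1 .
\]
This proves (\ref{ordered}).

Next, $[t^d]\exp(xL(t))=P(x)/d!$. Comparing coefficients of $x^k$ gives
\[
\sum_{|S|=k-1}c(S)=\frac{k!\,s_{d-k}}{d!}.
\]
So averaging (\ref{ordered}) over all permutations of the variables yields (\ref{symmetric}).

If equality holds in (\ref{symmetric}), then it holds in (\ref{ordered}), and so $g=\tilde g$ almost everywhere. On a cell, the integer parts of the sums $y_1+\dots+y_j$ and the order of their fractional parts are constant. Thus $Z(y,\cdot)$ takes a fixed list of values, on intervals whose lengths are affine in $y$. Hence $\tilde g$ is affine on the cell. So is $g$, because it is continuous on the open orthant.
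\end{proof}

\begin{cor}\label{count}
Every coconvex body $K\subseteq\RR_+^d$ satisfies
\[
d!\,\#(K\cap\ZZ^d)\ge\sum_{i=0}^{d-1}\frac{s_i}{\binom{d-1}i}\sum_{T\subseteq[d-1],\ |T|=i}v_{[d]\setminus T}.
\]
\end{cor}

\begin{proof}
Apply (\ref{symmetric}) to the convex function
\begin{equation}\label{height}
g(y_1,\dots,y_{d-1})=\min\{t\ge0:(y_1,\dots,y_{d-1},t)\in\Gamma\}.
\end{equation}
We have $\#(K\cap\ZZ^d)=\sum_\alpha\lceil g(\alpha)\rceil\ge\sum_\alpha g(\alpha)$ and $(|S|+1)!\int_Sg=v_{S\cup\{d\}}$.
\end{proof}

\section{Coordinate sections}\label{sections}

Theorem~\ref{body} bounds the sections $v_{[k]}$ from above, whereas Corollary~\ref{count} calls for lower bounds on the sections that contain the last axis. The next result connects the two. It is a coconvex analogue of the box theorem of Bollob\'as and Thomason \cite{BT}, with a simplex in place of the box. For sections of convex bodies, inequalities in the opposite direction are proved in \cite{Lia}. Our use of entropy follows the usual proof of Shearer's inequality \cite{CGFS}.

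The \emph{gauge} of a coconvex body $K$ is defined on $\RR_+^d$ by $\varphi(0)=0$ and $\varphi(y)=\max\{t>0:y/t\in\Gamma\}$ for $y\ne0$. It is homogeneous of degree one, and it is superadditive because $\Gamma$ is convex. It lies between two positive multiples of $|y|$, and $K=\{\varphi<1\}$. Integrating over level sets gives
\begin{equation}\label{laplace}
v_S=\int_S\exp(-\varphi).
\end{equation}

\begin{thm}\label{box}
For every coconvex body $K\subseteq\RR_+^d$ there are positive numbers $b_1,\dots,b_d$ such that $v_{[d]}=b_1\cdots b_d$ and $v_S\ge\prod_{j\in S}b_j$ for all nonempty $S\subseteq[d]$.
\end{thm}

\begin{proof}
Let $Y$ be a random vector in $\RR_+^d$ with density $\exp(-\varphi)/v_{[d]}$. Write $y_S$ for the projection of $y$ to $\RR_+^S$. For $t>0$ we have $\varphi(y+ty_S)\ge\varphi(y)+t\varphi(y_S)$. A linear change of variables then gives
\[
(1+t)^{-|S|}=\frac1{v_{[d]}}\int_{[d]}\exp(-\varphi(y+ty_S))\,dy\le\EE\exp(-t\varphi(Y_S)).
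\]
Both sides equal $1$ at $t=0$. Comparing their right derivatives there, we find that $\EE\varphi(Y_S)\le|S|$, with equality for $S=[d]$.

Let $H$ denote differential entropy. The density of $Y_S$ lies between two functions of the form $C\exp(-c|y|)$ with $C,c>0$, so all the entropies below are finite. We use the nonnegativity of relative entropy, the chain rule, and the fact that conditioning does not increase entropy \cite[\S8.6]{CT}. By (\ref{laplace}), $\exp(-\varphi)/v_S$ is a probability density on $\RR_+^S$. Therefore
\[
H(Y_S)\le\EE\varphi(Y_S)+\log v_S\le|S|+\log v_S .
\]
Define $b_j$ by $1+\log b_j=H(Y_j\mid Y_1,\dots,Y_{j-1})$. Then
\[
H(Y_S)=\sum_{j\in S}H(Y_j\mid Y_{S\cap[j-1]})\ge|S|+\sum_{j\in S}\log b_j .
\]
The theorem follows, since for $S=[d]$ both displays are equalities.
\end{proof}

\section{The main result}\label{mainresult}

For the case of equality we need Rees's degree formula \cite{Rees}. Suppose that $R$ is regular with infinite residue field. Then there are positive integers $\delta_\nu$, indexed by the Rees valuations $\nu$ of $I$, such that
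\begin{equation}\label{degree}
\eh(IR/(x))=\sum_\nu\delta_\nu\,\nu(x)\quad(0\ne x\in\m),\qquad\eh(I)=\sum_\nu\delta_\nu\,\nu(I).
\end{equation}
The second equality is the first one applied to a general element of $I$.

\begin{thm}\label{main}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge2$. Every $\m$-primary ideal $I$ satisfies
\[
\eh(I)\sum_{i=0}^{d-1}s_i\,E_i\Big(\frac1{r_1},\dots,\frac1{r_{d-1}}\Big)\le d!\,\len(R/I)\eh(R).
\]
If $R$ is regular, equality holds exactly when $I=(x_1,\dots,x_{d-1},x_d^N)^a$ for a regular system of parameters $x_1,\dots,x_d$ and positive integers $N$ and $a$.
\end{thm}

\begin{proof}
Take $K$ from Theorem~\ref{body} and $b_1,\dots,b_d$ from Theorem~\ref{box}. For every $k$ we have $b_1\cdots b_k\le v_{[k]}\le r_1\cdots r_k$. By Theorem~\ref{box} and Lemma~\ref{major}, for each $i$,
\begin{equation}\label{termwise}
\begin{split}
\binom{d-1}i^{-1}\sum_{T\subseteq[d-1],\ |T|=i}v_{[d]\setminus T}
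&\ge v_{[d]}\,E_i\Big(\frac1{b_1},\dots,\frac1{b_{d-1}}\Big)\\
&\ge\frac{\eh(I)}{\eh(R)}\,E_i\Big(\frac1{r_1},\dots,\frac1{r_{d-1}}\Big).
\end{split}
\end{equation}
Multiply by $s_i$ and sum over $i$. By Corollary~\ref{count} the resulting left side is at most $d!\,\#(K\cap\ZZ^d)\le d!\,\len(R/I)$. This proves the inequality.

Now let $R$ be regular. For $I=(x_1,\dots,x_{d-1},x_d^N)^a$ we have $(r_1,\dots,r_d)=(a,\dots,a,Na)$, and both sides equal $NP(a)$. Conversely, suppose that equality holds. Then it holds in (\ref{termwise}), in Corollary~\ref{count}, and in (\ref{fibers}).

We first determine $K$. By Theorem~\ref{quadrature}, the function $g$ of (\ref{height}) is affine on every cell, and by the proof of Corollary~\ref{count} it takes integer values on $\NN^{d-1}$. The case $i=d-1$ of (\ref{termwise}) gives $g(0)=v_{\{d\}}=r_d$. By superadditivity, $\varphi(y,t)\ge\varphi(y,0)+t/r_d$. So (\ref{laplace}) yields
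\[
r_1\cdots r_d=v_{[d]}\le v_{[d-1]}\,r_d\le r_1\cdots r_d .
\]
Hence $\varphi(y,t)=\varphi(y,0)+t/r_d$ on the open orthant, where both sides are continuous. It follows that
\[
g(y)=r_d\max\{1-\varphi(y,0),\,0\}
\]
whenever all coordinates of $y$ are positive.

One of the cells is the open simplex $\{y_j>0,\ |y|<1\}$. As $g$ is affine there, the homogeneous function $\varphi(y,0)$ is linear on the open orthant. Its coefficients are positive because $K$ is bounded. The hyperplane on which this linear form equals $1$ cannot meet a cell, so it is one of the hyperplanes that define the cells. Since all its coefficients are positive, it is $|y|=a$ for a positive integer $a$. Put $N=r_d/a$. As $\Gamma$ is the closure of its interior, we conclude that
\[
K=\{y\in\RR_+^d:y_1+\dots+y_{d-1}+y_d/N<a\}.
\]
Moreover, $N=g(0)-g(1,0,\dots,0)$ is an integer.

Next we work in the regular ring $R'$ from the proof of Theorem~\ref{body}. Write $x=x_d$ and $I'=IR'$. The ideal $I'$ is integrally closed, because the inequality also holds for its integral closure, with the same left side. By (\ref{slices}) and equality in (\ref{fibers}), the colength of $I':x^s$ is the number of lattice points of $K$ with $y_d\ge s$. Likewise, the colength of $(I':x^s)+(x)$ is the number with $y_d=s$. Thus $x^{Na}\in I'$, and the ideal
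\[
\q=I':x^{N(a-1)}
\]
has colength $N$ and satisfies $\q+(x)=\m R'$. In particular, $R'/\q$ has embedding dimension at most one. So $\q$ is generated by $d-1$ members of a regular system of parameters and the $N$th power of the remaining member.

We have $\eh(I')=r_d\eh_1=Na\,\eh(I'R'/(x))$. By (\ref{degree}),
\[
\sum_\nu\delta_\nu\big(Na\,\nu(x)-\nu(I')\big)=0 .
\]
Every summand is nonnegative because $x^{Na}\in I'$, so every summand vanishes. For each Rees valuation $\nu$ of $I'$ we then have
\[
\nu(\q)\ge\nu(I')-N(a-1)\nu(x)=\nu(I')/a .
\]
Therefore $\q^a\subseteq\overline{I'}=I'$. Both ideals have colength $N\binom{a+d-1}d$, so $I'=\q^a$.

Finally we return to the original ring $R$. Since $\m^NR'\subseteq\q$,
\[
\q\subseteq I':\m^{N(a-1)}R'\subseteq I':x^{N(a-1)}=\q .
\]
By flatness, $\q=\q_0R'$ with $\q_0=I:\m^{N(a-1)}$. Hence $I=\q_0^a$, and $R/\q_0$ has length $N$ and embedding dimension at most one. So $I$ has the stated form.
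\end{proof}

We can now compare $\Phi(I)$ with the bounds in \cite{HSV}. Set
\[
\tau=\big(\eh_1/\eh(R)\big)^{1/(d-1)},\qquad t=\big(\eh(I)/\eh(R)\big)^{1/d}.
\]
By (\ref{ratios}), $1\le\tau\le t\le r_d$.

\begin{cor}\label{consequences}
Each of the following is at most $\Phi(I)$, and hence at most $d!\,\len(R/I)\eh(R)$:
\begin{enumerate}
\item $\eh(I)\prod_{j=1}^{d-1}(1+j/\tau)$;
\item $\eh(R)P(t)$, $P(\eh(I)^{1/d})$, and $\sum_{i<d}s_i\eh_i$;
\item $\eh(I)+\dfrac{r_d}\tau\big(\eh(\m^kI)-\eh(I)\big)$, for every integer $k\ge0$ with $(k+1)^d\le d!$.
\end{enumerate}
\end{cor}

\begin{proof}
The inequality of arithmetic and geometric means gives $E_i(1/r_1,\dots,1/r_{d-1})\ge\tau^{-i}$. Hence $\Phi(I)\ge\eh(I)P(\tau)/\tau^d$, which is (1).

The function $P(x)/x^d$ is decreasing, and $\tau\le t\le\eh(I)^{1/d}$. This gives the first two bounds in (2). The third follows from the first, because $\eh_i\le\eh(R)t^{d-i}$ by (\ref{ratios}).

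For (3), superadditivity of the geometric mean gives
\[
P(\tau)^{1/d}\ge(\tau-1)+P(1)^{1/d}\ge\tau+k .
\]
Also $\eh_i\le\eh(R)\tau^{d-i}$ for $i\ge1$. So (\ref{expansion}) yields
\[
\eh(\m^kI)-\eh(I)\le\eh(R)\big((\tau+k)^d-\tau^d\big)\le\eh(R)\big(P(\tau)-\tau^d\big).
\]
As $\eh(R)r_d/\tau=\eh(I)/\tau^d$, the quantity in (3) is at most the one in (1).
\end{proof}

\begin{rem}
For $d\ge4$ we may take $k=1$ in (3). Thus the gain $\eh(\m I)-\eh(I)$ in \cite[Theorem 6.1]{HSV} can be multiplied by $r_d/\tau$. This factor is at least $1$ and is unbounded in every dimension. The ideal $I=\m$ shows that the range of $k$ cannot be enlarged.
\end{rem}

Theorem~\ref{quadrature} also gives a bound for parameters that are not general.

\begin{thm}\label{parameters}
Let $x_2,\dots,x_d$ be any part of a system of parameters of $R$. Then
\[
\sum_{i=0}^{d-1}\frac{s_i}{\binom{d-1}i}\sum_{T\subseteq\{2,\dots,d\},\ |T|=i}\eh\big(IR/(x_T)\big)\le d!\,\len(R/I)\,\eh\big(R/(x_2,\dots,x_d)\big).
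\]
\end{thm}

\begin{proof}
Apply (\ref{symmetric}) to the function $h$ of Proposition~\ref{function}. Part (2) of that proposition bounds the integrals from below. Part (1) and (\ref{slices}) give $\sum_\alpha h(\alpha)\le\eh(A)\len(R/I)$.
\end{proof}

If $R$ is regular and the $x_j$ are part of a regular system of parameters, then the last factor is $1$, and equality holds for all powers of $\m$.

\section{Diagonal ideals}\label{diagonal}

For positive integers $a_1\le\dots\le a_d$, let $J_a$ be the integral closure of $(x_1^{a_1},\dots,x_d^{a_d})$ in a power series ring $Q$ in $d$ variables over a field. Its ratios are $r_j=a_j$, and its colength is the number of $y\in\NN^d$ with $\sum y_j/a_j<1$. These ideals show that the first correction term of $\Phi$ cannot be improved.

\begin{prop}\label{second}
If every $a_j$ divides $a_d$, then as $n\to\infty$,
\[
\frac{d!\,\len(Q/J_{na})}{\eh(J_{na})}=1+\frac d2\sum_{j<d}\frac1{na_j}+O(n^{-2})=\frac{\Phi(J_{na})}{\eh(J_{na})}+O(n^{-2}).
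\]
\end{prop}

\begin{proof}
Let $\Delta=\{y\in\RR_+^d:\sum y_j/a_j\le1\}$. Its Ehrhart polynomial has leading coefficient $a_1\cdots a_d/d!$. The next coefficient is half the sum of the lattice-normalized volumes of the facets. The facet $y_j=0$ has volume $a_1\cdots a_d/(a_j(d-1)!)$. By the divisibility hypothesis, projection is a lattice isomorphism from the slanted facet onto the facet $y_d=0$. Removing the lattice points on the slanted facet of $n\Delta$ gives the first equality. The second holds because $s_1=\binom d2$.
\end{proof}

Suppose that $a_1\mid a_2\mid\dots\mid a_d$. For $d=2$ the ideal $J_a$ attains equality in Theorem~\ref{main}. For $d=3$ it attains equality in the following refinement, which uses the fact that $r_1$ is an integer when the ring is regular.

\begin{thm}\label{three}
If $R$ is regular of dimension three, then
\[
\eh(I)\Big(1+\frac1{r_1}\Big)\Big(1+\frac1{2r_1}+\frac3{2r_2}\Big)\le6\,\len(R/I).
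\]
Equality holds for $J_a$ whenever $a_1\mid a_2\mid a_3$.
\end{thm}

\begin{proof}
Take $K$ and $b_1,b_2,b_3$ as in the proof of Theorem~\ref{main}. Let $K_s\subseteq\RR_+^2$ be the slice of $K$ at $y_1=s$. It is empty for $s\ge r_1$. Let $p(s)$ be the square root of its area, and let $q(s)$ be the length of its intersection with the $y_3$-axis. The function $q$ is convex. So is $p$, because the square root of the area of a plane coconvex body is convex under Minkowski combinations of the complements \cite{KT}.

Corollary~\ref{count} in dimension two gives $\#(K_s\cap\ZZ^2)\ge p(s)^2+q(s)/2$. The trapezoid rule gives
\[
\sum_{s\in\NN}q(s)\ge\frac{v_{\{1,3\}}+v_{\{3\}}}2 .
\]
By convexity of $p$,
\[
\int_s^{s+1}p^2\le\frac{p(s)^2+p(s+1)^2}2-\frac{(p(s)-p(s+1))^2}6 .
\]
Sum this over $0\le s<r_1$, and apply the Cauchy--Schwarz inequality to the $r_1$ differences, whose sum is $p(0)$. We obtain
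\[
\sum_{s\in\NN}p(s)^2\ge\frac{v_{[3]}}6+\Big(\frac12+\frac1{6r_1}\Big)\frac{v_{\{2,3\}}}2 .
\]
Combining these estimates with Theorem~\ref{box}, we find that
\[
6\,\len(R/I)\ge\eh(I)\Big(1+\frac3{2b_1}+\frac3{2b_2}+\frac1{2r_1b_1}+\frac3{2b_1b_2}\Big).
\]
By Lemma~\ref{major} and the inequality $b_1\le r_1$, we may replace each $b_j$ by $r_j$. This is the stated bound. If $a_1\mid a_2\mid a_3$, then slicing gives
\[
\len(Q/J_a)=\sum_{i=1}^{a_1}\frac{ia_3}{2a_1}\Big(\frac{ia_2}{a_1}+1\Big),
\]
and evaluating the sum shows that equality holds.
\end{proof}

This suggests an exact extremal statement.

\begin{ques}\label{open}
Let $R$ be regular, and suppose that $I$ has the same mixed multiplicities as $J_a$, where $a_1\mid a_2\mid\dots\mid a_d$. Is $\len(R/I)\ge\len(Q/J_a)$?
\end{ques}

By Theorems~\ref{main} and~\ref{three}, the answer is yes if $d\le3$ or if $a_1=\dots=a_{d-1}$. By Proposition~\ref{second}, the inequality holds for the sequences $na$ up to a factor $1+O(n^{-2})$. We have not been able to decide the remaining cases. The divisibility hypothesis cannot be dropped.

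\begin{ex}
In a power series ring in $x$ and $y$, the ideals $\overline{(x^4,y^5)}$ and $(x,y)^2(x,y^2)^2$ both have $(r_1,r_2)=(4,5)$. Their colengths are $14$ and $13$. Theorem~\ref{main} gives the lower bound $25/2$, so the second ideal has the least possible colength for these mixed multiplicities.
\end{ex}

\end{document}
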